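\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[Multilinear multipliers via a functional calculus]{Multilinear multipliers via a functional calculus: the full range of exponents and the critical smoothness}
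\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ generate a symmetric contraction semigroup and have a Mikhlin-H\"ormander functional calculus of order $\rho$. We prove that an $n$-linear spectral multiplier of $L$ maps $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$ whenever its symbol has smoothness $s>\frac{n-1}2+2\rho\sum_j|1/p_j-1/2|$. Here $1<p_j<\infty$ and $1/p=\sum_j1/p_j$, so that $p\le1$ is allowed. No product formula, kernel estimate or positivity is assumed. For $n=2$ we show that both the range of exponents and the strict inequality for $s$ are necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a non-negative self-adjoint operator on $L^2(X,\nu)$. In \cite{Wr} Wr\'obel attached to a function $m$ of two variables the bilinear operator
\begin{equation}\label{eq:Bm}
B_m(f_1,f_2)(x)=m(L\otimes I,I\otimes L)(f_1\otimes f_2)(x,x),\qquad x\in X.
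\end{equation}
For $L=(-\Delta_{\RR^d})^{1/2}$ this is the bilinear Fourier multiplier with symbol $m(|\xi_1|,|\xi_2|)$. The question studied here is which bounds for $B_m$, and for its $n$-linear version, follow from bounds for the linear multipliers $\mu(L)$.

The model result is the theorem of Coifman and Meyer \cite{CM}. It states that an $n$-linear Fourier multiplier satisfying a Mikhlin-H\"ormander condition of large order maps $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$, where $1/p=\sum_j1/p_j$. Grafakos and Torres \cite{GT} and Kenig and Stein \cite{KS} reached the exponents $p<1$ by Calder\'on-Zygmund theory. Symbols of limited smoothness were studied by Tomita \cite{To} and by Grafakos, Miyachi, and Tomita \cite{GMT}, among others.

The main result of \cite{Wr}, Theorem 2.3 there, is an abstract version of the Coifman-Meyer theorem. It concerns an injective operator $L$ and has four assumptions. Two are linear: the contractivity (CT) of $e^{-tL}$ on all $L^p$, and a Mikhlin-H\"ormander functional calculus (MH) of order $\rho$. The third one, (WD), says that $m(L\otimes I,I\otimes L)(f_1\otimes f_2)$ is continuous and bounded by $C_{f_1,f_2}\|m\|_\infty$ for $f_1,f_2$ in a dense class. The fourth is a product formula (PF), by which the product of a low frequency function and a high frequency function is spectrally supported near the high frequency. The conclusion is that $B_m$ is bounded if $p_1,p_2,p>1$ and $m$ has smoothness $s>2\rho+4$. The problem of relaxing (PF) is raised in \cite{Wr}.

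The other results of this kind that we know of use the geometry of $X$. Bernicot \cite{Be} and Frey \cite{Fr} estimate semigroup paraproducts on doubling spaces under off-diagonal bounds. For the Dunkl transform, Mukherjee and Parui \cite{MP} cover all $1<p_1,p_2<\infty$ for very smooth symbols, while Bui and Mukherjee \cite{BM} cover $p>1$ when $s$ exceeds the homogeneous dimension. Honz\'{\i}k and Male\v{c}ek \cite{HM} show that $s>1/2$ gives the $L^2\times L^2\to L^1$ bound for radial symbols on $\RR^{2d}$. The papers \cite{MP,BM} allow non-radial symbols and \cite{BM,HM} use $L^2$ Sobolev norms, so their statements are not special cases of ours.

We have two goals. The first is to prove that the two linear assumptions alone give a Coifman-Meyer theorem, with any number of functions and in the full range $p>1/n$. For $n\ge2$ set
\begin{equation}\label{eq:s*}
s_*=\frac{n-1}{2}+2\rho\sum_{j=1}^n\Big|\frac1{p_j}-\frac12\Big|.
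\end{equation}

\begin{thm*}[Theorem \ref{thm:main}]
Let $L$ be injective and satisfy \eqref{eq:CT} and \eqref{eq:MH}. Let $1<p_1,\dots,p_n<\infty$ and $1/p=\sum_j1/p_j$. If $m\colon(0,\infty)^n\to\mathbb{C}$ satisfies the Mikhlin-H\"ormander condition of an order $s>s_*$, then $B_m$ is bounded from $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$.
\end{thm*}

For $n=2$ we always have $s_*<2\rho+1/2$. The theorem applies in particular to the discrete Laplacian, the Dunkl Laplacian and the Jacobi operator treated in \cite{Wr}.

The second goal is to prove that the bilinear theorem cannot be improved.

\begin{thm*}[Theorem \ref{thm:sharp}]
Let $n=2$, $\rho,s>0$ and $p_1,p_2\in[1,\infty]$. The estimate
$$\|B_m(f_1,f_2)\|_p\le C_L\|m\|_{MH(s)}\|f_1\|_{p_1}\|f_2\|_{p_2}$$
holds for every injective $L$ satisfying \eqref{eq:CT} and \eqref{eq:MH} if and only if $1<p_1,p_2<\infty$ and $s>s_*$. These conditions remain necessary if $L$ is also required to satisfy {\rm(WD)} and {\rm(PF)}.
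\end{thm*}

We also show that (CT) cannot be dropped, see Proposition \ref{pro:noCT}. For every $n$, and for $p_1,\dots,p_n\le2$, the order $s_*$ is critical already for the Laplacian on $\RR^d$, where $\rho=d/2$; this is Theorem \ref{thm:Rd}. We do not determine the critical order when $n\ge3$ and some $p_j>2$.

As in \cite{Wr}, the proof of the main theorem starts from a Fourier series expansion of the symbol. We sum the series by the Cauchy-Schwarz inequality and square function estimates, in the spirit of the work of Jeong, Lee, and Vargas \cite{JLV} on bilinear Bochner-Riesz means. What remains is a single paraproduct built from the resolvents of $L$. The main difficulty is to bound it using only (CT). We reduce this to finite Markov chains. For large exponents we then replace (PF) by the Leibniz rule for differences. To lower the exponents we use a decomposition given by an obstacle problem. This substitute for the Calder\'on-Zygmund decomposition is taken from the work of Ouyang, Spector, and Stockdale \cite{OSS} on Riesz transforms. Versions for general semigroups are given in \cite{CJLL,BHV}.

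The paper has four further sections. Section \ref{sec:gen} contains the main theorem and its reduction to the paraproduct estimate, which is proved in Section \ref{sec:para}. Section \ref{sec:Rd} treats the Laplacian on $\RR^d$. In Section \ref{sec:cubes} we construct the bilinear counterexamples.

We write $A\lesssim B$ if $A\le CB$ with a constant independent of the functions and of the summation indices involved. The imaginary unit is $\ii$, and $\br{x}=1+|x|$. The exponent $p$ is given by $1/p=\sum_j1/p_j$ whenever $p_1,\dots,p_n$ are present. We fix a smooth function $\psi$ supported in $[1/2,2]$ with $\sum_{k\in\ZZ}\psi(2^{-k}\la)=1$ for $\la>0$. The space $C^s$ consists of the functions with bounded derivatives up to order $\lfloor s\rfloor$. If $s$ is not an integer, the top derivatives must also be H\"older continuous of order $s-\lfloor s\rfloor$. By $g=\sum_{i\ge0}\Delta_ig$ we denote a Euclidean Littlewood-Paley decomposition, with $\Delta_ig$ having Fourier support in $\{|\xi|\le2^i\}$. We use the standard bounds
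\begin{equation}\label{eq:LP}
\|\Delta_ig\|_\infty\lesssim2^{-is}\|g\|_{C^s},\qquad
\|h\|_{C^s}\lesssim2^{is}\|h\|_\infty\quad\text{if }\supp\hat h\subseteq\{|\xi|\le2^i\}.
\end{equation}
They hold also for $\ell^2$-valued functions. The norm of $\ell^2$ is written $|\cdot|$.

\section{General multilinear multipliers}\label{sec:gen}

For $s>0$ and $m\colon(0,\infty)^n\to\mathbb{C}$ put
$$\|m\|_{MH(s)}=\sup_{t>0}\|m(t\,\cdot)\|_{C^s(\{\la\in(0,\infty)^n\,:\,1<\la_1+\dots+\la_n<4\})}.$$
The Mikhlin-H\"ormander condition of order $s$ means that this norm is finite. For integer $s$ the norm is equivalent to $\max_{|\alpha|\le s}\sup_\la|\la|^{|\alpha|}|\partial^\alpha m(\la)|$, which is the norm of \cite{Wr}.

In this section $(X,\nu)$ is a $\sigma$-finite measure space and $L$ is an injective non-negative self-adjoint operator on $L^2=L^2(X,\nu)$, with spectral measure $E$. The contractivity assumption is
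\begin{equation}\tag{CT}\label{eq:CT}
\|e^{-tL}f\|_q\le\|f\|_q,\qquad t>0,\quad 1\le q\le\infty,\quad f\in L^2\cap L^q.
\end{equation}
We say that $L$ has a \emph{calculus of order $\rho>0$ on $L^q$} if $\|\mu(L)\|_{q\to q}\le C\|\mu\|_{MH(\rho)}$ for all $\mu\colon(0,\infty)\to\mathbb{C}$. The second assumption of \cite{Wr} reads:
\begin{equation}\tag{MH}\label{eq:MH}
\text{$L$ has a calculus of order $\rho$ on $L^q$ for every $1<q<\infty$.}
\end{equation}

We need two facts about the linear calculus. The first is a well known interpolation argument.

\begin{pro}\label{pro:interp}
If \eqref{eq:MH} holds and $1<q<\infty$, then $L$ has a calculus on $L^q$ of every order $\sigma>2\rho|1/q-1/2|$.
\end{pro}

\begin{proof}
The case $q=2$ is the spectral theorem. Otherwise let $\|\mu\|_{MH(\sigma)}=1$, so that $\|\mu\circ\exp\|_{C^\sigma(\RR)}\lesssim1$, and put $\mu_i=(\Delta_i(\mu\circ\exp))\circ\log$. By \eqref{eq:LP} the norm of $\mu_i(L)$ is $O(2^{-i\sigma})$ on $L^2$ and $O(2^{i(\rho-\sigma)})$ on $L^r$, $1<r<\infty$. Hence it is $O(2^{i(\theta\rho-\sigma)})$ on $L^q$, where $1/q-1/2=\theta(1/r-1/2)$. Taking $r$ close to $1$ or to $\infty$ makes $\theta\rho<\sigma$, and we can sum over $i$.
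\end{proof}

The second is a square function estimate for $\ell^2$-valued symbols. For the holomorphic calculus, estimates of this type can be found in \cite{LM}.

\begin{pro}\label{pro:square}
Let $L$ have a calculus of order $\rho$ on $L^q$, $1<q<\infty$, and let $\sigma>\rho$. Then, for any functions $a_k\colon(0,\infty)\to\ell^2$, $k\in\ZZ$, and $f\in L^2\cap L^q$,
$$\Big\|\Big(\sum_k|a_k(2^{-k}L)f|^2\Big)^{1/2}\Big\|_q\lesssim\|f\|_q\sum_{i\in\ZZ}\sup_k\|\psi\,a_k(2^i\cdot)\|_{C^\sigma}.$$
\end{pro}

\begin{proof}
We have $a_k(2^{-k}\la)=\sum_i[\psi\,a_k(2^i\cdot)](2^{-k-i}\la)$. So it suffices to bound the left hand side by $C\|f\|_q$ when $\supp a_k\subseteq[1/2,2]$ and $\|a_k\|_{C^\sigma}\le1$. We may assume that only finitely many components $a_{k,l}$ are non-zero.

Let $\e_{k,l}$ be independent random signs and $\alpha_k=\sum_l\e_{k,l}a_{k,l}$. Fix $2\le r<\infty$ with $1/r<\sigma-\rho$. As $a_k$ is supported in $[1/2,2]$, we have $\|\Delta_ia_k\|_{L^r(\RR;\ell^2)}\lesssim2^{-i\sigma}$. The inequalities of Bernstein and Khintchine give
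$$\EE\|\alpha_k\|_{C^\rho}\lesssim\sum_{i\ge0}2^{i(\rho+1/r)}\,\EE\|\Delta_i\alpha_k\|_{L^r(\RR)}\lesssim1.$$
Thus, for a large constant $C_0$, each event $\Omega_k=\{\|\alpha_k\|_{C^\rho}\le C_0\}$ has probability at least $11/12$. The function $\mu=\sum_k\one_{\Omega_k}\alpha_k(2^{-k}\cdot)$ satisfies $\|\mu\|_{MH(\rho)}\lesssim1$ for every choice of signs.

Fix $x\in X$ and put
$$\xi_k=\one_{\Omega_k}\alpha_k(2^{-k}L)f(x),\qquad v_k=|a_k(2^{-k}L)f(x)|^2,\qquad v=\sum_kv_k.$$
The variables $\xi_k$ are independent and symmetric. Without the factor $\one_{\Omega_k}$, their second moments equal $v_k$ and their fourth moments are at most $3v_k^2$. By the Cauchy-Schwarz inequality,
$$\EE|\xi_k|^2\ge v_k-(3v_k^2/12)^{1/2}=v_k/2.$$
Hence $\xi=\sum_k\xi_k=\mu(L)f(x)$ satisfies $\EE|\xi|^2\ge v/2$ and $\EE|\xi|^4\le3v^2$. H\"older's inequality gives $v^{1/2}\lesssim\EE|\mu(L)f(x)|$, and it remains to take $L^q$ norms.
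\end{proof}

Next we introduce the paraproduct. For $k\in\ZZ$ let
$$P_k=(I+2^{-k}L)^{-1},\qquad D_k=P_k-P_{k-1},$$
and define
\begin{align*}
Sf&=\sup_k|P_kf|+\Big(\sum_k|D_kf|^2\Big)^{1/2},\\
\Pi_n(f_1,\dots,f_n)&=\sup_{k_0\le k_1}\Big|\sum_{k=k_0}^{k_1}G_k\,D_kf_1\Big|,\qquad\text{where } G_k=\prod_{j=2}^nP_kf_j.
\end{align*}
Both $\sup_k|G_k|$ and $(\sum_k|G_{k+1}-G_k|^2)^{1/2}$ are at most $n\prod_{j\ge2}Sf_j$. Summation by parts therefore shows that, for any functions $z_k$,
\begin{equation}\label{eq:parts}
\Big|\sum_{k=k_0}^{k_1}G_k\,(z_k-z_{k-1})\Big|\lesssim\Big(\sum_k|z_k|^2\Big)^{1/2}\prod_{j=2}^nSf_j.
\end{equation}
The following result is proved in Section \ref{sec:para}. It does not use \eqref{eq:MH}.

\begin{pro}\label{pro:para}
Assume \eqref{eq:CT}. Then $S$ is bounded on $L^q$ for $1<q<\infty$. If $1\le p_1,\dots,p_n<\infty$ and $f_j\in L^2\cap L^{p_j}$, then
$$\|\Pi_n(f_1,\dots,f_n)\|_{L^{p,\infty}}\le C\prod_{j=1}^n\|f_j\|_{p_j}.$$
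If all $p_j>1$, then $L^{p,\infty}$ may be replaced by $L^p$. The constants depend only on the exponents.
\end{pro}

We now define $B_m$ without (WD). We use Riemann sums, as in the theory of double operator integrals of Birman and Solomyak \cite{BS}. Let $\mA_2$ be the union of the spaces $E(J)L^2$ over compact intervals $J\subset(0,\infty)$. Given $f_1,\dots,f_n\in E(J)L^2$, divide $J$ into disjoint intervals $J_i$, choose $t_i\in J_i$, and set
\begin{equation}\label{eq:def}
B_m(f_1,\dots,f_n)=\lim\sum_{i_1,\dots,i_n}m(t_{i_1},\dots,t_{i_n})\prod_{j=1}^nE(J_{i_j})f_j.
\end{equation}
The limit is taken in $L^{2/n}$ as the mesh tends to zero. For $n=2$ the sum in \eqref{eq:def} is the expression \eqref{eq:Bm} for a step function. If $m$ is continuous, these step functions tend to $m$ uniformly on $J^2$. So the two definitions agree when (WD) holds.

\begin{lem}\label{lem:def}
Let $a\colon J\to\ell^2(\ZZ^{n-1})$ and $b_2,\dots,b_n\colon J\to\ell^2(\ZZ)$ be continuous, and suppose that
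$$m(\la)=\sum_{l=(l_2,\dots,l_n)}a_l(\la_1)\prod_{j=2}^nb_{j,l_j}(\la_j),\qquad\la\in J^n.$$
Then the limit \eqref{eq:def} exists and equals $\sum_la_l(L)f_1\prod_{j\ge2}b_{j,l_j}(L)f_j$. This series converges absolutely almost everywhere.
\end{lem}

\begin{proof}
The sum of the absolute values of the terms is at most $|a(L)f_1|\prod_{j\ge2}|b_j(L)f_j|$. By the spectral theorem and H\"older's inequality, the $L^{2/n}$ quasi-norm of this product is at most $\sup_J|a|\prod_{j\ge2}\sup_J|b_j|\prod_{j\ge1}\|f_j\|_2$. The Riemann sum is the same series with $a$ and $b_j$ replaced by step functions. These converge uniformly to $a$ and $b_j$, so the claim follows by multilinearity.
\end{proof}

If $L$ has a calculus on $L^q$, $1<q<\infty$, then $\mA_2\cap L^q$ is dense in $L^q$. Indeed, for $f\in L^2\cap L^q$ the functions $\sum_{|k|\le N}\psi(2^{-k}L)f$ are bounded in $L^q$ and tend to $f$ in $L^2$, hence weakly in $L^q$. It is therefore enough to estimate $B_m$ on $\mA_2$.

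\begin{thm}\label{thm:main}
Let $n\ge2$ and $1<p_1,\dots,p_n<\infty$. Assume that $L$ satisfies \eqref{eq:CT} and has a calculus of order $\rho_j$ on $L^{p_j}$ for each $j$. Let
$$s>\frac{n-1}2+\rho_1+\dots+\rho_n.$$
If $\|m\|_{MH(s)}<\infty$ and $f_j\in\mA_2\cap L^{p_j}$, then the limit \eqref{eq:def} exists and
\begin{equation}\label{eq:main}
\|B_m(f_1,\dots,f_n)\|_p\le C\,\|m\|_{MH(s)}\prod_{j=1}^n\|f_j\|_{p_j}.
\end{equation}
The constant depends on $L$ only through the constants of the calculi. In particular, under \eqref{eq:CT} and \eqref{eq:MH} the bound \eqref{eq:main} holds for every $s>s_*$.
\end{thm}

\begin{remark}
For $p_1=\dots=p_n=2$ the calculus assumption is automatic. Thus $s>(n-1)/2$ suffices in this case under \eqref{eq:CT} alone.
\end{remark}

\begin{proof}
The last assertion of the theorem follows from the first one and Proposition \ref{pro:interp}. Decreasing $s$ slightly, we assume that it is not an integer, and we normalize $\|m\|_{MH(s)}=1$. Choose $\sigma_j>\rho_j$ for $j\ge1$, and $\tau_j>\sigma_j+1/2$ for $j\ge2$, so that
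$$\sigma_1+\tau<s,\qquad\text{where }\tau=\tau_2+\dots+\tau_n.$$
Using a smooth partition of unity homogeneous of degree zero, and permuting the variables, we may assume that $m(\la)=0$ unless $\la_j\le2\la_1$ for all $j$. The boundary value $\mu(t)=m(t,0,\dots,0)$ is defined by continuity and has $\|\mu\|_{MH(s)}\lesssim1$. Hence $g=\mu(L)f_1$ satisfies $\|g\|_{p_1}\lesssim\|f_1\|_{p_1}$.

We first expand the symbol. Put $M_k(\la)=\psi(\la_1)m(2^k\la)$, so that $m=\sum_kM_k(2^{-k}\cdot)$. By higher order reflection in $\la_2,\dots,\la_n$ and a cutoff, $M_k$ extends to a function on $\RR^n$ which is supported in $[1/2,2]\times[-1,4]^{n-1}$ and has $C^s$ norm $O(1)$. Let $\tilde M_k$ be the $2\pi$-periodization of this extension in $\la_2,\dots,\la_n$. Denote its Fourier coefficients by $c_{k,l}(\la_1)$, $l\in\ZZ^{n-1}$, and set
$$a_k=\Big(c_{k,l}\prod_{j=2}^n\br{l_j}^{\tau_j}\Big)_{l\in\ZZ^{n-1}}.$$
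We claim that
\begin{equation}\label{eq:ak}
\supp a_k\subseteq[1/2,2],\qquad\|a_k\|_{C^{\sigma_1}}\lesssim1.
\end{equation}
The support property is clear. Let $a_k^i$ be formed in the same way from $\Delta_i\tilde M_k$. Its components vanish for $|l|>2^i$, so Parseval's identity and \eqref{eq:LP} give $\sup|a_k^i|\lesssim2^{i(\tau-s)}$. It has Fourier support in $[-2^i,2^i]$, whence $\|a_k^i\|_{C^{\sigma_1}}\lesssim2^{i(\sigma_1+\tau-s)}$. Summing over $i\ge0$ proves \eqref{eq:ak}.

Since $\tau_j>1/2$, the Fourier series of $\tilde M_k$ converges absolutely. Take a smooth $\chi$ equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$, and let $e_l(t)=\chi(t)e^{\ii lt}$ for $l\in\ZZ$. As $5<2\pi-1$, we have $M_k(\la)=\sum_lc_{k,l}(\la_1)\prod_{j\ge2}e_{l_j}(\la_j)$ on $(0,\infty)^n$. Lemma \ref{lem:def} shows that the limit \eqref{eq:def} exists and that
\begin{equation}\label{eq:exp}
B_m(f_1,\dots,f_n)=\sum_k\sum_lc_{k,l}(2^{-k}L)f_1\prod_{j=2}^ne_{l_j}(2^{-k}L)f_j.
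\end{equation}
Here $k$ runs over a finite interval, because $f_1\in\mA_2$.

Now write $e_l(t)=(1+t)^{-1}+r_l(t)$. For every $\sigma>0$ we have
\begin{equation}\label{eq:rl}
\|\psi\,r_l(2^i\cdot)\|_{C^\sigma}\lesssim2^{-|i|\min(1,\sigma)}\br{l}^\sigma,\qquad i,l\in\ZZ.
\end{equation}
Indeed, for $i\ge4$ the term $e_l$ does not contribute and the norm is $O(2^{-i})$. For $i<4$ put $y=2^i\br{l}$. The norm is $O(y^\sigma)$ if $y\ge1$, and it is $O(y)$ if $y\le1$, because $r_l(0)=0$. Define
$$R_1=\Big(\sum_k|a_k(2^{-k}L)f_1|^2\Big)^{1/2},\qquad R_j=\Big(\sum_{k,l\in\ZZ}\br{l}^{-2\tau_j}|r_l(2^{-k}L)f_j|^2\Big)^{1/2},\quad j\ge2.$$
Proposition \ref{pro:square} gives $\|R_j\|_{p_j}\lesssim\|f_j\|_{p_j}$ for all $j$. For $j=1$ this uses \eqref{eq:ak}. For $j\ge2$ it uses \eqref{eq:rl} with $\sigma=\sigma_j$ and the inequality $\tau_j-\sigma_j>1/2$.

Insert $e_l(2^{-k}L)=P_k+r_l(2^{-k}L)$ into \eqref{eq:exp} and multiply out. Consider the part in which $r_{l_j}$ is chosen exactly for $j$ in a non-empty set $Q\subseteq\{2,\dots,n\}$. By the Cauchy-Schwarz inequality, first in $l$ and then in $k$, it is bounded pointwise by a constant times
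$$R_1\prod_{j\in Q}R_j\prod_{j\ge2,\ j\notin Q}Sf_j.$$
H\"older's inequality gives the required bound for this product, also when $p\le1$.

It remains to treat $Q=\emptyset$. Since $\sum_lc_{k,l}(t)=\psi(t)\mu(2^kt)$, this part equals $\sum_kG_k\,\psi(2^{-k}L)g$. Let
$$\omega(t)=\sum_{k\le0}\psi(2^{-k}t)-(1+t)^{-1},\qquad z_k=\omega(2^{-k}L)g.$$
Then $\psi(2^{-k}L)g=D_kg+z_k-z_{k-1}$. By \eqref{eq:parts} the remaining part is bounded by a constant times
$$\Pi_n(g,f_2,\dots,f_n)+\Big(\sum_k|z_k|^2\Big)^{1/2}\prod_{j=2}^nSf_j.$$
As $\|\psi\,\omega(2^i\cdot)\|_{C^{\sigma_1}}\lesssim2^{-|i|}$, Propositions \ref{pro:square} and \ref{pro:para} finish the proof.
\end{proof}

\section{Paraproducts for symmetric contraction semigroups}\label{sec:para}

Here we prove Proposition \ref{pro:para}. Injectivity plays no role in this section. We call $L$ a \emph{finite chain} if $X$ is a finite set of points of positive measure and $L=a(I-K)$. Here $a>0$, and $K$ is a self-adjoint operator whose matrix has strictly positive entries and row sums equal to $1$.

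The first lemma uses a discretization like the one in \cite{HKV}. The phases of the kernel are then absorbed into an additional variable.

\begin{lem}\label{lem:red}
It suffices to prove Proposition \ref{pro:para} for finite chains.
\end{lem}

\begin{proof}
By monotone convergence we may restrict $k$ to a finite range. Then $Sf_j$ and $\Pi_n$ are continuous functions of finitely many $P_kf_j$. Passing to subsequences and using Fatou's lemma, we see that the estimates are preserved by any approximation in which these functions converge in $L^2$ and the norms $\|f_j\|_{p_j}$ do not increase.

Letting $\delta\to0$, we may thus replace $L$ by $\delta^{-1}(I-T)$, where $T=e^{-\delta L}$. Next, let $\mE$ be the orthogonal projection onto the span of the indicators of finitely many disjoint sets of finite positive measure. It is a contraction on every $L^q$, and $\mE\to I$ strongly as its range increases. So we may replace $T$ by $c\,\mE T\mE$, with $c<1$ close to $1$, and $f_j$ by $\mE f_j$. After this $X$ is finite and
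$$Tf(x)=\sum_yt(x,y)f(y)\nu(y),\qquad t(y,x)=\overline{t(x,y)},\qquad\sum_y|t(x,y)|\nu(y)\le c.$$

Choose $N\ge3$ with $\cos(\pi/N)>c$, and let $Z$ be the group of $N$-th roots of unity with its uniform probability measure. The convex hull of $Z$ contains the disc of radius $\cos(\pi/N)$. Hence there are $\kappa(x,y,\zeta)\ge0$ with
$$t(x,y)=\sum_{\zeta\in Z}\zeta\,\kappa(x,y,\zeta),\qquad\sum_{\zeta\in Z}\kappa(x,y,\zeta)=\frac{|t(x,y)|}{\cos(\pi/N)}.$$
By averaging we may assume that $\kappa(x,y,\zeta)=\kappa(y,x,\bar\zeta)$. Add a small positive constant to $\kappa$, and then a non-negative constant to each $\kappa(x,x,\cdot)$, so that $\sum_{y,\zeta}\kappa(x,y,\zeta)\nu(y)=1$ for all $x$. The formula for $t$ is unchanged, since $\sum_{\zeta\in Z}\zeta=0$. The operator
$$KF(x,z)=\sum_{y,\zeta}\kappa(x,y,\zeta)F(y,z\zeta)\nu(y)$$
defines a finite chain $\delta^{-1}(I-K)$ on $X\times Z$. It maps $zf(x)$ to $z\,Tf(x)$. Therefore the estimates for the functions $zf_j(x)$ on $X\times Z$ are exactly the estimates for $f_j$ on $X$.
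\end{proof}

From now until the end of the section $L$ is a finite chain, and no constant depends on it. Each $P_k$ is self-adjoint and is given by a stochastic matrix $P_k(x,y)$. Moreover, $P_kf\to f$ as $k\to\infty$, while $P_kf$ tends to a constant as $k\to-\infty$. The following identities are checked by comparing rational functions of $L$:
\begin{gather}
D_k=P_{k-1}(I-P_k),\qquad P_k(I-P_l)=2^{k-l}P_l(I-P_k),\label{eq:id1}\\
D_k=3(I-P_k)D_{k-1}-(D_k-D_{k-1}).\label{eq:id2}
\end{gather}
Summing \eqref{eq:id2} over all indices larger than $k$ gives
\begin{equation}\label{eq:id3}
I-P_k=D_k+3\sum_{i\ge1}D_{k+i-1}(I-P_{k+i}).
\end{equation}

We quote two classical results on symmetric Markov semigroups. In both, the constants depend only on $q\in(1,\infty)$. By the maximal ergodic theorem \cite[Section VIII.7]{DS}, the operator $f\mapsto\sup_{t>0}t^{-1}\int_0^te^{-uL}|f|\,du$ is of weak type $(1,1)$ and bounded on $L^q$. The resolvents are averages of these means, so the same holds for
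$$\mM f=\sup_kP_k|f|\ge|f|.$$
By Stein's multiplier theorem \cite[Chapter IV]{St}, if $\mu(\la)=\la\int_0^\infty e^{-t\la}a(t)\,dt$, then $\|\mu(L)\|_{q\to q}\le C_q\|a\|_\infty$. A sum $\sum_k\pm D_k$ corresponds to $a(t)=\sum_k\pm(e^{-2^{k-1}t}-e^{-2^kt})$, which is bounded by $1$. Khintchine's inequality now shows that $S$ is bounded on $L^q$. Finally, since $\int\sum_kP_k(|g_k|^2)\,h\,d\nu\le\int\sum_k|g_k|^2\,\mM h\,d\nu$ for $h\ge0$, duality gives
\begin{equation}\label{eq:dual}
\Big\|\Big(\sum_kP_k|g_k|^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_q,\qquad2\le q<\infty.
\end{equation}

The next lemma takes the place of (PF). It measures the oscillation of $P_kf$ at finer scales by means of
$$\nabla_kf(x)=\Big(\sum_yP_k(x,y)|f(x)-f(y)|^2\Big)^{1/2}.$$

\begin{lem}\label{lem:osc}
For $2\le q<\infty$ there is $\delta=\delta(q)>0$ such that
$$\Big\|\Big(\sum_k|\nabla_{k+i}P_kf|^2\Big)^{1/2}\Big\|_q\lesssim2^{-\delta i}\|f\|_q,\qquad i\ge0.$$
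\end{lem}

\begin{proof}
Put $V_if=(\sum_k|\nabla_{k+i}D_kf|^2)^{1/2}$. We have $\|\nabla_kg\|_2^2=2\langle(I-P_k)g,g\rangle$. With $t=2^{-k}\la$, the symbol of $(I-P_{k+i})D_k^2$ is at most $2^{-i}t\min(t,1/t)^2$. Summing over $k$ gives $\|V_if\|_2\lesssim2^{-i/2}\|f\|_2$. On the other hand,
$$|V_if|^2\le2\sum_k|D_kf|^2+2\sum_kP_{k+i}|D_kf|^2,$$
so $\|V_if\|_{2q}\lesssim\|f\|_{2q}$ by \eqref{eq:dual}. Now $V_if(x)$ is the $\ell^2(\ZZ\times X)$ norm of a vector depending linearly on $f$. The Riesz-Thorin theorem thus yields $\|V_if\|_q\lesssim2^{-\delta i}\|f\|_q$. Since $P_kf$ differs from $\sum_{h\ge0}D_{k-h}f$ by a constant, the square function in the lemma is at most $\sum_{h\ge0}V_{i+h}f$.
\end{proof}

The supremum over truncations is handled by an argument of Cotlar type.

\begin{lem}\label{lem:cotlar}
For $1<q<\infty$ and any functions $w_k$,
$$\Big\|\sup_{k_0\le k_1}\Big|\sum_{k=k_0}^{k_1}D_kw_k\Big|\Big\|_q\lesssim\Big\|\Big(\sum_k|w_k|^2\Big)^{1/2}\Big\|_q.$$
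\end{lem}

\begin{proof}
We may assume that only finitely many $w_k$ are non-zero. The full sum $w=\sum_kD_kw_k$ obeys the bound, by duality and the boundedness of $S$. For every $l$,
$$\sum_{k\le l}D_kw_k=P_lw+\sum_{k\le l}(I-P_l)D_kw_k-\sum_{k>l}P_lD_kw_k.$$
By \eqref{eq:id1},
$$(I-P_l)D_k=2^{k-1-l}P_l(I-P_{k-1})(I-P_k),\qquad P_lD_k=2^{l-k}P_{k-1}P_k(I-P_l).$$
So every partial sum is bounded by $\mM w+C\mM\mM\mM(\sup_k|w_k|)$.
\end{proof}

We can now treat large exponents.

\begin{lem}\label{lem:large}
If $n\ge2$ and $2n<q<\infty$, then $\|\Pi_n(f_1,\dots,f_n)\|_{q/n}\lesssim\prod_j\|f_j\|_q$.
\end{lem}

\begin{proof}
Let $\|f_j\|_q=1$ for all $j$, and put
$$F=\sum_{j=1}^nSf_j,\qquad\Gamma_i=\sum_{j=1}^n\Big(\sum_k|\nabla_{k+i}P_kf_j|^2\Big)^{1/2}.$$
Then $\|F\|_q\lesssim1$ and $\|\Gamma_i\|_q\lesssim2^{-\delta i}$. Write $d_k=D_{k-1}f_1$ and $W_k=G_kd_k$. By \eqref{eq:id2}, and by \eqref{eq:parts} with $z_k=D_kf_1$, it is enough to bound the maximal partial sums of
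$$G_k\,(I-P_k)d_k=(I-P_k)W_k+v_k,$$
where
$$v_k(x)=\sum_yP_k(x,y)\big(G_k(y)-G_k(x)\big)d_k(y).$$

We begin with $v_k$. Changing one factor at a time, we get
$$|G_k(y)-G_k(x)|\le(F(x)+F(y))^{n-2}\sum_{j=2}^n|P_kf_j(y)-P_kf_j(x)|.$$
The Cauchy-Schwarz inequality in $(k,y)$ gives
$$\sum_k|v_k|\lesssim\Gamma_0\Big[F^{n-2}\Big(\sum_kP_k|d_k|^2\Big)^{1/2}+\Big(\sum_kP_k|F^{n-2}d_k|^2\Big)^{1/2}\Big].$$
By \eqref{eq:dual}, with the exponents $q$ and $q/(n-1)$, the bracket has $L^{q/(n-1)}$ norm $O(1)$. Hence $\|\sum_k|v_k|\|_{q/n}\lesssim1$.

For $(I-P_k)W_k$ we use \eqref{eq:id3} and Lemma \ref{lem:cotlar}. They bound the $L^{q/n}$ norm of the maximal partial sum by a constant times
\begin{equation}\label{eq:W}
\Big\|\Big(\sum_k|W_k|^2\Big)^{1/2}\Big\|_{q/n}+\sum_{i\ge1}\Big\|\Big(\sum_k|(I-P_{k+i})W_k|^2\Big)^{1/2}\Big\|_{q/n}.
\end{equation}
The first square function is at most $F^n$. For the others we again change one factor at a time:
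\begin{align*}
|(I-P_{k+i})W_k(x)|&\le\sum_yP_{k+i}(x,y)|W_k(x)-W_k(y)|\\
&\lesssim\Big(\nabla_{k+i}d_k(x)+\sum_{j=2}^n\nabla_{k+i}P_kf_j(x)\Big)\big(\mM(F^{2n-2})(x)\big)^{1/2}.
\end{align*}
As $d_k=P_{k-1}f_1-P_{k-2}f_1$, the $\ell^2$ norm in $k$ of the first factor is at most $\Gamma_i+\Gamma_{i+1}+\Gamma_{i+2}$. The second factor has $L^{q/(n-1)}$ norm $O(1)$. So the $i$-th term of the series in \eqref{eq:W} is $O(2^{-\delta i})$.
\end{proof}

To lower the exponents we use the obstacle decomposition of \cite{OSS}, which on a finite set is elementary. We apply it to an operator $A$ comparable to $L^{1/2}$. This operator is chosen so as to control the total variation in $k$ of the resolvents of the bad part.

\begin{lem}\label{lem:CZ}
Let $f\ge0$, $\|f\|_1=1$ and $h>1/\nu(X)$. Then there are a decomposition $f=g+\tilde f$ and a set $\Omega$ such that $0\le g\le h$, $\|g\|_1=1$, $\nu(\Omega)\le1/h$, and
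$$\sup_k|P_k\tilde f(x)|+\sum_k|D_k\tilde f(x)|\lesssim h,\qquad x\notin\Omega.$$
\end{lem}

\begin{proof}
In this proof $l$ and $r$ run over $\ZZ+1/2$, and $P_l=(I+2^{-l}L)^{-1}$. The series
$$A=\sum_l2^{l/2}(I-P_l)$$
converges because $L$ is bounded. The operator $A$ is non-negative and self-adjoint, and its kernel consists of the constants. Consider
$$\Lambda(u)=\tfrac12\langle Au,u\rangle+\int_X(h-f)u\,d\nu,\qquad u\ge0.$$
Write $u=c+u_0$, where $c\ge0$ is the mean of $u$. For some $\e>0$,
$$\Lambda(u)\ge\e\|u_0\|_2^2-\|f\|_2\|u_0\|_2+c\,(h\nu(X)-1).$$
Hence $\Lambda$ attains its minimum at some $u\ge0$. Put $\tilde f=Au$, $g=f-Au$ and $\Omega=\{u>0\}$. Differentiating $\Lambda$ in each coordinate shows that $g\le h$ on $X$ and $g=h$ on $\Omega$. Outside $\Omega$ we have $u=0$, and so
\begin{equation}\label{eq:off}
0\le\sum_l2^{l/2}P_lu=-Au=g-f\le h\qquad\text{on }X\setminus\Omega.
\end{equation}
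In particular $g\ge0$. Since $\int Au\,d\nu=0$, we get $\|g\|_1=1$ and $\nu(\Omega)\le1/h$.

Let $\gamma(r)=(1-2^r)^{-1}$. For $k\in\ZZ$ the resolvent identity reads
$$P_k(I-P_l)=\gamma(l-k)(P_k-P_l).$$
The sequence $2^{r/2}\gamma(r)=(2^{-r/2}-2^{r/2})^{-1}$ is summable and odd, so its sum is zero. Consequently,
$$P_k\tilde f=P_kAu=-\sum_l\gamma(l-k)\,2^{l/2}P_lu.$$
The function $\gamma$ is bounded and has bounded variation on $\ZZ+1/2$. The lemma now follows from \eqref{eq:off}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:para}]
The bound for $S$ was obtained above. For $\Pi_n$ we use induction on $n$, starting from $\Pi_1f\le2\mM f$. Let $n\ge2$. We claim that if the weak type bound for $\Pi_n$ holds at $(q_1,\dots,q_n)\in[1,\infty)^n$, then it also holds with any one $q_j$ replaced by $1$.

To see this, define
$$\frac1t=\sum_{i\ne j}\frac1{q_i},\qquad\frac1q=\frac1t+\frac1{q_j}.$$
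We may assume that $f_j\ge0$, $\|f_j\|_1=1$, and $\|f_i\|_{q_i}=1$ for $i\ne j$. We have to prove that
\begin{equation}\label{eq:weak}
\nu\{\Pi_n(f_1,\dots,f_n)>2h^{1+1/t}\}\lesssim1/h,\qquad h>0.
\end{equation}
This is trivial if $h\le1/\nu(X)$. Otherwise split $f_j=g+\tilde f$ as in Lemma \ref{lem:CZ}. Since $\|g\|_{q_j}\le h^{1-1/q_j}$, the assumed bound gives
$$\nu\{\Pi_n(\dots,g,\dots)>h^{1+1/t}\}\lesssim(h^{-1/q_j-1/t})^q=1/h.$$
Outside $\Omega$ we have $\Pi_n(\dots,\tilde f,\dots)\lesssim hH$, where
$$H=\prod_{i\ge2}\mM f_i\quad\text{if }j=1,\qquad H=\Pi_{n-1}\big((f_i)_{i\ne j}\big)\quad\text{if }j\ge2.$$
For $j=1$ this is immediate from the lemma, and for $j\ge2$ it follows by summation by parts. In both cases $\|H\|_{L^{t,\infty}}\lesssim1$, by H\"older's inequality for weak spaces or by the induction hypothesis. So $\nu\{ChH>h^{1+1/t}\}\lesssim1/h$. Together with $\nu(\Omega)\le1/h$ this proves \eqref{eq:weak}, and the claim.

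By Lemma \ref{lem:large} and the claim, the weak type bound holds whenever $(1/p_1,\dots,1/p_n)$ is a vertex of a cube $[1/q,1]^n$ with $2n<q<\infty$. Linearize $\Pi_n$ by fixing the truncation points as functions of $x$. By the multilinear Marcinkiewicz theorem \cite{GLLZ}, weak type bounds with $1/p=\sum_j1/p_j$ at the vertices of a polytope imply strong bounds at its interior points. The constants depend only on the exponents and on the weak type constants. As $q$ is arbitrarily large, the strong bound holds for all $1<p_j<\infty$. Further applications of the claim give the cases in which some $p_j=1$.
\end{proof}

\section{Multilinear radial multipliers on $\RR^d$}\label{sec:Rd}

Let $L=(-\Delta_{\RR^d})^{1/2}$. Then $B_m$ is the Fourier multiplier with symbol $m(|\xi_1|,\dots,|\xi_n|)$. The Poisson semigroup satisfies \eqref{eq:CT}, and H\"ormander's multiplier theorem gives \eqref{eq:MH} with any order larger than $d/2$. By Proposition \ref{pro:interp}, \eqref{eq:MH} then holds with $\rho=d/2$ as well.

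\begin{thm}\label{thm:Rd}
Let $n\ge2$ and $1<p_1,\dots,p_n\le2$. For $L=(-\Delta_{\RR^d})^{1/2}$, the bound \eqref{eq:main} holds for all $m\in C_c^\infty((0,\infty)^n)$ if and only if
$$s>s_*=\frac{n-1}2+d\Big(\frac1p-\frac n2\Big).$$
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} we only have to disprove \eqref{eq:main} for $s=s_*$. We adapt the classical construction of a $C^{1/2}$ function whose Fourier series is not absolutely convergent.

Fix a non-zero $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$. Let $\hat f(\xi)=\chi(|\xi|)$ and $u_t=e^{\ii tL}f$. The Fourier transform of the measure on the unit sphere, at radius $R\ge1$, has the form $R^{-(d-1)/2}\sum_\pm e^{\pm\ii R}a_\pm(R)$. Here $a_\pm$ are symbols of order zero with non-zero limits at infinity. Polar coordinates and integration by parts therefore give, for large $t$ and every $N$,
\begin{equation}\label{eq:wave}
\begin{aligned}
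|u_t(x)|&\le C_N\br{x}^{-(d-1)/2}\br{t-|x|}^{-N},&&x\in\RR^d,\\
|u_t(x)|&\gtrsim t^{-(d-1)/2},&&\big||x|-t\big|\le1/4.
\end{aligned}
\end{equation}

Let $\e_k$ be the Rudin-Shapiro signs, for which $|\sum_{k=1}^K\e_ke^{\ii kt}|\le5\sqrt K$ for all $K$ and $t$, see \cite{Ru}. Put
$$\Theta_K(t)=\sum_{k=1}^K\e_kk^{-s-1/2}e^{\ii kt},\qquad K\ge2.$$
By summation by parts, the portion of this sum with $2^i\le k<2^{i+1}$ is $O(2^{-is})$. Hence \eqref{eq:LP} gives $\|\Theta_K\|_{C^s}\lesssim\log K$. If $s=1/2$ we even have $\|\Theta_K\|_{C^s}\lesssim1$, because $\sum_i2^{-i/2}\min(1,2^i\delta)\lesssim\delta^{1/2}$ for $\delta>0$.

Take $\eta\in C_c^\infty((0,\infty)^n)$ equal to $1$ on $[1,2]^n$ and a large constant $T$. For $m(\la)=\eta(\la)\Theta_K(T(\la_1+\dots+\la_n))$ we have
$$B_m(f,\dots,f)=\sum_{k=1}^K\e_kk^{-s-1/2}(u_{Tk})^n.$$
Consider the shell $||x|-Tk|\le1/4$, where $k\le K$. By \eqref{eq:wave}, the $k$-th term has modulus at least $ck^{-s-1/2}(Tk)^{-n(d-1)/2}$ there. For $N>s+2$, the sum of the other terms is at most a constant times
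$$(Tk)^{-n(d-1)/2}\sum_{l\ne k}l^{-s-1/2}(T|k-l|)^{-N}\lesssim T^{-N}k^{-s-1/2}(Tk)^{-n(d-1)/2}.$$
Fix $T$ so large that the $k$-th term dominates. The shell has measure comparable to $k^{d-1}$, and $s+1/2+n(d-1)/2=d/p$. Thus
$$\|B_m(f,\dots,f)\|_p\gtrsim\Big(\sum_{k\le K}k^{-1}\Big)^{1/p}\ge(\log K)^{1/p}.$$
Note that $p\le2/n\le1$. If $p<1$, then \eqref{eq:main} fails because $\|m\|_{MH(s)}\lesssim\log K$. If $p=1$, then $n=p_1=p_2=2$ and $s=1/2$, and it fails because $\|m\|_{MH(s)}\lesssim1$.
\end{proof}

\section{Bilinear multipliers on products of discrete cubes}\label{sec:cubes}

In this section $n=2$. We show that Theorem \ref{thm:main} is optimal for every $\rho$ and every pair of exponents.

\begin{thm}\label{thm:sharp}
Let $\rho,s>0$ and $p_1,p_2\in[1,\infty]$, and let $s_*$ be given by \eqref{eq:s*}. The following are equivalent.
\begin{enumerate}
\item[(i)] We have $1<p_1,p_2<\infty$ and $s>s_*$.
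\item[(ii)] For every injective $L$ satisfying \eqref{eq:CT} and \eqref{eq:MH} there is $C$ such that \eqref{eq:main} holds whenever $\|m\|_{MH(s)}<\infty$.
\item[(iii)] For every injective $L$ satisfying \eqref{eq:CT}, \eqref{eq:MH}, {\rm(WD)} and {\rm(PF)} there is $C$ such that \eqref{eq:main} holds for all $m\in C_c^\infty((0,\infty)^2)$.
\end{enumerate}
\end{thm}

All the counterexamples needed for this theorem come from one construction. For each integer $b\ge1$ let $Y_b$ be a finite set of points of positive measure. Let $E_{b,0},\dots,E_{b,b}$ be orthogonal projections on $L^2(Y_b)$ with sum $I$; some of them may be zero. Put $X_k=Y_1\times\dots\times Y_k$. For a string of digits $\bi=(i_1,\dots,i_k)$ with $0\le i_b\le b$, define
$$E_\bi=E_{1,i_1}\otimes\dots\otimes E_{k,i_k},\qquad\la_\bi=2+c\sum_{b=1}^k\frac{i_b}{(b+1)!},$$
where $0<c\le1$. Set $L_k=\sum_\bi\la_\bi E_\bi$. Since
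\begin{equation}\label{eq:fact}
\sum_{b>k}\frac b{(b+1)!}=\frac1{(k+1)!},\qquad k\ge0,
\end{equation}
the numbers $\la_\bi$ lie in $[2,3]$ and are separated by at least $c/(k+1)!$. So any array $a(\bi,\bi')$ bounded by $1$ can be interpolated by a sum $m\in C_c^\infty((1,4)^2)$ of disjointly supported bumps:
\begin{equation}\label{eq:bumps}
m(\la_\bi,\la_{\bi'})=a(\bi,\bi'),\qquad\|m\|_{MH(s)}\lesssim((k+1)!)^s.
\end{equation}

Let $X$ be the disjoint union of the sets $X_k$, with the discrete topology, and let $L=\bigoplus_kL_k$. We multiply the measure of each $X_k$ by a constant, so that every point of $X$ has measure at least $1$. This changes neither operator norms nor the best constant in \eqref{eq:main} on $X_k$, and we ignore it in computations. For functions supported in $X_k$ we have
$$B_m(f_1,f_2)=\sum_{\bi,\bi'}m(\la_\bi,\la_{\bi'})\,E_\bi f_1\cdot E_{\bi'}f_2.$$

\begin{lem}\label{lem:real}
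Suppose that $\|E_{b,i}\|_{1\to1}\le C^b$ for all $b$ and $i$. Suppose also that for every $1<q<\infty$ there is $0<\rho(q)<\rho$ such that, for all $k$,
\begin{equation}\label{eq:borel}
\Big\|\sum_\bi a_\bi E_\bi\Big\|_{q\to q}\le C_q\,(k!)^{\rho(q)}\max_\bi|a_\bi|.
\end{equation}
Then, for small $c$, the operator $L$ is injective and satisfies \eqref{eq:CT}, \eqref{eq:MH}, {\rm(WD)} and {\rm(PF)}.
\end{lem}

\begin{proof}
We have $L_k=2I+\sum_{b\le k}A_b$, where $A_b=\frac c{(b+1)!}\sum_iiE_{b,i}$ acts in the $b$-th variable. By self-adjointness and interpolation, $A_b$ has norm at most $cb^2C^b/(b+1)!$ on every $L^q$, $1\le q\le\infty$. Choose $c$ so that these bounds add up to at most $1$. Then \eqref{eq:CT} follows from the exponential series.

Condition (WD) holds because $X$ is discrete and $\|\cdot\|_\infty\le\|\cdot\|_2$ on $X\times X$. Condition (PF), with its gap parameter equal to $3$, concerns products of two functions with spectra in $[0,2^{l-3}]$ and in $[2^{l-2},2^{l+2}]$, $l\in\ZZ$. One of these intervals misses $[2,3]$, so all such products vanish and (PF) holds.

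For \eqref{eq:MH} it suffices to bound $\mu(L_k)$ on $L^q$, uniformly in $k$, when $\|\mu\|_{C^\rho(\RR)}\le1$. Let $\mu_i=\Delta_i\mu$. This function is entire, and Bernstein's inequality gives $\|\mu_i^{(r)}\|_\infty\le2^{ir}\|\mu_i\|_\infty$. There is $C_1\ge2$ such that $\sum_{h>b}\|A_h\|_{q\to q}\le C_1^b/b!$ for all $b\ge1$. Let $b$ be the least positive integer with $2^iC_1^b\le b!$. By minimality $b!\le bC_1^b2^i$, so $b!\le C_\e2^{(1+\e)i}$ for every $\e>0$.

With $b'=\min(b,k)$ we have $L_k=L_{b'}\otimes I+R$, where the two terms commute and $\|R\|_{q\to q}\le2^{-i}$. Taylor's formula and \eqref{eq:borel} give
$$\|\mu_i(L_k)\|_{q\to q}\le\sum_{r\ge0}\frac{2^{-ir}}{r!}\|\mu_i^{(r)}(L_{b'})\|_{q\to q}\lesssim(b!)^{\rho(q)}2^{-i\rho}.$$
This is summable in $i$, since $\rho(q)<\rho$.
\end{proof}

We now describe the building block. Let $Q_b=\{-1,1\}^b\times\{-1,1\}$, with the uniform probability measure and with points written $(r,\e)$. Given a unitary $b\times b$ matrix $U$, put
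$$w_i^1=r_i,\qquad w_i^2=\e\,(Ur)_i,\qquad1\le i\le b.$$
These $2b$ functions are orthonormal, and
\begin{equation}\label{eq:w}
\sum_{i,i'}\overline{U_{i'i}}\,w_i^1w_{i'}^2=\e b,\qquad\int_{Q_b}\e\,w_i^1w_{i'}^2=U_{i'i}.
\end{equation}
Let $F_i$ be the orthogonal projection onto the span of $w_i^1$ and $w_i^2$, and let $F_0=I-\sum_{i\ge1}F_i$. By Khintchine's inequality, the $L^q$ and $L^2$ norms are equivalent on the span of all the $w_i^j$, uniformly in $b$ and $U$, for $1<q<\infty$. By duality, the orthogonal projection onto this span is bounded from $L^q$ to $L^2$. It follows that
\begin{equation}\label{eq:unc}
\Big\|\sum_{i=0}^ba_iF_i\Big\|_{q\to q}\le C_q\max_i|a_i|.
\end{equation}
Tensor products of $k$ decompositions of the identity with this property satisfy, with a new $C_q$,
\begin{equation}\label{eq:unck}
\Big\|\sum_\bi a_\bi F_\bi\Big\|_{q\to q}\le C_q^k\max_\bi|a_\bi|.
\end{equation}
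To see this, apply \eqref{eq:unc} in each variable with random signs, and use Khintchine's inequality $k$ times. This shows that $\|g\|_q$ and $\|(\sum_\bi|F_\bi g|^2)^{1/2}\|_q$ are comparable up to a factor $C^k$, which implies \eqref{eq:unck}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Theorem \ref{thm:main}, (i) implies (ii), and clearly (ii) implies (iii). We assume that (i) fails and disprove (iii). There are three cases.

In the first two cases $1<p_1,p_2<\infty$, and it is enough to consider $s=s_*$. There we use
$$U_{il}=\zeta\,b^{-1/2}e^{\pi\ii(b+1)(i-l)^2/b},\qquad|\zeta|=1.$$
Up to unimodular diagonal factors this is the Fourier matrix, so it is unitary. It is also circulant, so we can choose $\zeta$ to make all its row sums equal to $1$. Put $a_b(i,i')=b^{1/2}\,\overline{U_{i'i}}$ if $i,i'\ge1$, and $a_b(i,i')=0$ otherwise. The array
$$a^{(k)}(\bi,\bi')=\prod_{b\le k}a_b(i_b,i'_b)$$
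is bounded by $1$. In both cases the bound $\|E_{b,i}\|_{1\to1}\le C^b$ will be automatic, because an orthogonal projection on $L^2(Y,\nu)$ has $L^1$ norm at most $(\nu(Y)/\min_y\nu(y))^{1/2}$.

\smallskip
\emph{Case 1: $1<p_1,p_2<\infty$ and $\theta=|1/p_1-1/2|+|1/p_2-1/2|>0$.}
Let $Y_b=Q_b\times\{0,1,2\}$, and call $Q_b\times\{h\}$ the level $h$. Let $\nu_0$ be the measure that is the uniform probability on each level. For $j=1,2$, let $e_i^j$ equal $2^{-1/2}w_i^j$ on the levels $0$ and $j$, and zero on the remaining level. These functions are orthonormal. Define projections $\tilde F_i$ on $L^2(\nu_0)$ from the $e_i^j$, just as $F_i$ were defined from the $w_i^j$. They satisfy \eqref{eq:unc} and \eqref{eq:unck} for the same reason. Their kernels vanish between the levels $1$ and $2$.

Let $\beta_b=b^{2\rho}\log(b+2)$. Put $\omega_j=\beta_b$ if $p_j\ge2$, and $\omega_j=1/\beta_b$ if $p_j<2$. Let $\omega$ be the function equal to $1,\omega_1,\omega_2$ on the levels $0,1,2$. We equip $Y_b$ with the measure $\omega\,d\nu_0$ and set
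$$E_{b,i}=\omega^{-1/2}\tilde F_i\,\omega^{1/2}.$$

We check \eqref{eq:borel}. Let $W$ be the product of the weights on $X_k$. The norm of $\sum a_\bi E_\bi$ on $L^q$ equals the norm of
$$W^{1/q-1/2}\Big(\sum_\bi a_\bi\tilde F_\bi\Big)W^{1/2-1/q}$$
on the unweighted $L^q$. Cut this operator into $9^k$ blocks according to the levels of the input and output variables. On a non-zero block no factor connects level $1$ with level $2$. So the two values of $W$ differ there by a factor of at most $\beta_1\cdots\beta_k$. By \eqref{eq:unck}, the norm is at most $(9C_q)^k(\beta_1\cdots\beta_k)^{|1/q-1/2|}\max|a_\bi|$. This gives \eqref{eq:borel} with any $\rho(q)$ strictly between $2\rho|1/q-1/2|$ and $\rho$. Thus Lemma \ref{lem:real} applies.

Let $g_b^j$ equal $\sum_iw_i^j$ on the level $j$, and zero elsewhere. Then $\|g_b^j\|_{p_j}\lesssim\omega_j^{1/p_j}b^{1/2}$. On the level $0$, which has measure $1$, we have $E_{b,i}g_b^j=\frac12\omega_j^{1/2}w_i^j$ for $i\ge1$. By \eqref{eq:w}, at every point of this level,
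$$\Big|\sum_{i,i'}a_b(i,i')\,E_{b,i}g_b^1\cdot E_{b,i'}g_b^2\Big|=\tfrac14(\omega_1\omega_2)^{1/2}b^{3/2}\ge c_0\,b^{1/2}\beta_b^\theta\,\|g_b^1\|_{p_1}\|g_b^2\|_{p_2},$$
with $c_0>0$ independent of $b$. Take $f_j=g_1^j\otimes\dots\otimes g_k^j$, and let $m$ interpolate $a^{(k)}$ as in \eqref{eq:bumps}. Since $s_*=1/2+2\rho\theta$, the bound \eqref{eq:main} would give
$$c_0^k\,(k!)^{s_*}\prod_{b\le k}(\log(b+2))^\theta\lesssim((k+1)!)^{s_*}.$$
This is false for large $k$.

\smallskip
\emph{Case 2: $p_1=p_2=2$.}
Here $s_*=1/2$. Take $Y_b=Q_b$ and $E_{b,i}=F_i$. Lemma \ref{lem:real} applies by \eqref{eq:unck}. On $X_K$ consider
$$f_j=\bigotimes_{b\le K}\Big(b^{-1/2}\sum_{i=1}^bw_i^j\Big),\qquad j=1,2,$$
which have $L^2$ norm $1$. Let $h$ be the product of the $K$ coordinates $\e$. We have $E_\bi f_j=0$ unless all digits of $\bi$ are non-zero.

Fix $k\le K$, and group the eigenvalues $\la_\bi$ with non-zero digits according to the first $k$ digits. By \eqref{eq:fact}, and because $i_{k+1}\ge1$ when $k<K$, these groups lie in intervals separated by gaps of length at least $c/(k+2)!$. So there is $m_k\in C_c^\infty((1,4)^2)$ which equals $a^{(k)}$ at the pairs of these eigenvalues and satisfies
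$$\|m_k\|_\infty\le1,\qquad\|\nabla m_k\|_\infty\lesssim(k+2)!.$$
The integral of $hB_{m_k}(f_1,f_2)$ is a product of $K$ integrals. By \eqref{eq:w}, the $b$-th of them equals $b^{1/2}$ if $b\le k$, and $b^{-1}\sum_{i,i'}U_{i'i}=1$ if $b>k$. Let $m=\sum_{k\le K}((k+2)!)^{-1/2}m_k$. Then
$$\|B_m(f_1,f_2)\|_1\ge\sum_{k\le K}\Big(\frac{k!}{(k+2)!}\Big)^{1/2}\gtrsim\log K.$$
On the other hand $\|m\|_{MH(1/2)}\lesssim1$. Indeed, the sequence $N_k=(k+2)!$ is lacunary, so $\sum_kN_k^{-1/2}\min(1,N_k\delta)\lesssim\delta^{1/2}$ for $\delta>0$. Hence \eqref{eq:main} fails.

\smallskip
\emph{Case 3: one of the exponents, say $p_1$, equals $1$ or $\infty$.}
Now $s$ is arbitrary. Let $Y_b=\{-1,1\}^{4^b}$, with the uniform probability measure and coordinates $r_{b,l}$. Let $E_{b,1}$ be the orthogonal projection onto the span of the coordinates, let $E_{b,0}=I-E_{b,1}$, and let the other projections be zero. Then $\|E_{b,1}\|_{1\to1}=\|\sum_lr_{b,l}\|_1\le2^b$, and \eqref{eq:unck} holds as before. So Lemma \ref{lem:real} applies.

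By \eqref{eq:bumps} there is $m$ with $\|m\|_{MH(s)}\lesssim((k+1)!)^s$ such that, on $X_k$,
$$B_m(f_1,f_2)=f_2\cdot E_{(1,\dots,1)}f_1.$$
Let $x_0\in X_k$ have all coordinates equal to $1$. The kernel of $E_{(1,\dots,1)}$, with one variable at $x_0$, is $\Xi=\prod_{b\le k}\sum_lr_{b,l}$. By the Paley-Zygmund inequality, $|\Xi|\ge2^{k(k-1)/2}$ on a set of measure at least $(3/16)^k$. If $p_1=1$, let $f_1$ be the $L^1$-normalized indicator of $x_0$ and let $f_2=1$; then $B_m(f_1,f_2)=\Xi$. If $p_1=\infty$, let $f_1=\sgn\Xi$ and $f_2=\one_{\{x_0\}}$; then $B_m(f_1,f_2)=\|\Xi\|_1f_2$. In both cases \eqref{eq:main} would give $c_0^k\,2^{k^2/2}\lesssim((k+1)!)^s$ for some $c_0>0$, which is false for large $k$.
\end{proof}

\begin{remark}
Case 3 also rules out the weak type bound. Thus the endpoint estimates of the Euclidean Coifman-Meyer theorem do not follow from the assumptions of \cite{Wr}, however large $s$ is.
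\end{remark}

Finally, we show that the functional calculus by itself does not imply a Coifman-Meyer theorem.

\begin{pro}\label{pro:noCT}
There are an injective operator $L\ge0$ and a function $m$ with the following properties. The operator satisfies \eqref{eq:MH} for every $\rho>0$, and $\|m\|_{MH(s)}<\infty$ for every $s$. Yet $B_m$ is unbounded from $L^{p_1}\times L^{p_2}$ to $L^p$ for all $1<p_1,p_2<\infty$.
\end{pro}

\begin{proof}
The triangular truncation of $b\times b$ matrices has norm at least $c\log b$ with respect to the operator norm, see \cite{KP}. The unit ball of the matrix algebra is the convex hull of the unitary matrices. Hence there are a unitary $U$ and unit vectors $x,y\in\mathbb{C}^b$ with $|\sum_{i\ge i'}U_{i'i}x_iy_{i'}|\ge c\log b$. Use this $U$ on $Q_b$, and let $L$ be the direct sum over $b$ of the operators $\sum_{i=0}^b2^iF_i$. By \eqref{eq:unc} we have $\|\mu(L)\|_{q\to q}\le C_q\|\mu\|_\infty$.

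Let $m$ be smooth and homogeneous of degree zero, equal to $1$ for $\la_1\ge\la_2$ and to $0$ for $\la_1\le\la_2/2$. The functions $f_1=\sum_ix_iw_i^1$ and $f_2=\sum_iy_iw_i^2$ satisfy $\|f_j\|_{p_j}\lesssim1$, while \eqref{eq:w} gives
$$\|B_m(f_1,f_2)\|_1\ge\Big|\int_{Q_b}\e\,B_m(f_1,f_2)\Big|\ge c\log b.$$
The function $\e B_m(f_1,f_2)$ is a polynomial of degree at most two in $r$. By Khintchine's inequality for such polynomials, its $L^p$ and $L^1$ norms are comparable uniformly in $b$. Letting $b\to\infty$ completes the proof.
\end{proof}

\end{document}
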